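\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Spin}{{\mathrm{Spin}}}
\newcommand{\GSpin}{{\mathrm{GSpin}}}
\newcommand{\HSpin}{{\mathrm{HSpin}}}
\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\Asym}{{\mathrm{Asym}}}
\newcommand{\Herm}{{\mathrm{Herm}}}
\newcommand{\Pf}{{\mathrm{Pf}}}
\newcommand{\tr}{{\mathrm{tr}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit transfer]{Explicit transfer for the duals of six strongly tempered spherical varieties}
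\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F72; 11F67}
\keywords{relative trace formula, fundamental lemma, smooth transfer, Jordan algebras}

\begin{abstract}
Mao, Wan and Zhang compared the Kuznetsov trace formula of $\SL_2$ with the relative trace formulas attached to the BZSV duals of six strongly tempered spherical varieties. We give a short, self-contained proof of their $p$-adic fundamental lemma and smooth transfer. We construct the transfer explicitly, and it carries basic functions to basic functions. The two statements are thus proved together, without evaluating or expanding any orbital integral. The tools are unipotent changes of variables and Fourier inversion. The same formulas transfer Schwartz functions over archimedean fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The comparison of Mao--Wan--Zhang}
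In \cite{MWZ}, Mao, Wan and Zhang proposed to study the period conjecture of Ben-Zvi, Sakellaridis and Venkatesh \cite{BSV} by comparing relative trace formulas, and they established the $p$-adic comparison for six models. We begin by recalling their theorem.

We fix a local field $F$ of characteristic different from $2$, which is non-archimedean except in \S\ref{sec arch}. Let $\CO_F$ be its ring of integers, $\varpi$ a uniformizer, and $\psi$ a non-trivial additive character. We give $F$ the self-dual measure and $F^d$ the product measure. The letter $\CS$ denotes the Schwartz space, and
$$\hat\eta(v)=\int_{F^d}\eta(\mu)\psi(\mu\cdot v)\,d\mu,\qquad \eta\in\CS(F^d).$$
The \emph{basic function} on $F^d$ or on $\SL_2(F)$ is the characteristic function of the $\CO_F$-points. We call $\psi$ unramified if its conductor is $\CO_F$.

The dual of each model is a symplectic representation $\hat\rho$ of a group $\hat G$, listed in Table \ref{table}. Its Weil representation is realized on $\CS(F\times\CJ)$, where $\CJ$ is a split Jordan algebra of degree $3$ and dimension $n$. In the table, $\Asym_r$ is the space of alternating $r\times r$ matrices, $\BO$ is the split octonion algebra, and $\kappa$ is a constant used in Definition \ref{defn match}.

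\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Model & $\hat G$ & $\hat\rho$ & $\CJ$ & $n$ & $\kappa$\\
\hline
1 & $\SL_6$ & $\wedge^3$ & $\Mat_3$ & 9 & 1\\
\hline
2 & $S(\GSpin_8\times\GL_2)$ & $\HSpin_8\otimes{\rm std}_2$ & $F\oplus\Asym_4$ & 7 & 1\\
\hline
3 & $\Spin_{12}$ & $\HSpin_{12}$ & $\Asym_6$ & 15 & 1\\
\hline
4 & $E_{7,sc}$ & $\omega_7$ & $\Herm_3(\BO)$ & 27 & 1\\
\hline
5 & $\Spin_{11}$ & $\Spin_{11}$ & $\Asym_6$ & 15 & $|4|$\\
\hline
6 & $S(\GSpin_7\times\GL_2)$ & $\Spin_7\otimes{\rm std}_2$ & $F\oplus\Asym_4$ & 7 & $|2|$\\
\hline
\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

Let $E$, $\tr$ and $N$ be the identity element, the trace and the norm of $\CJ$, and put
$$S(A)=\tr(A)-N(A).$$
A function $f$ on $\hat G(F)$ enters the local orbital integrals only through a vector $f\ast\varphi$ of the Weil representation. As in Theorems 4.3 and 5.4 of \cite{MWZ}, we regard this vector as the test function and call it $\varphi$. For Models 1--4, the orbital integrals of $\varphi\in\CS(F\times\CJ)$ are
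\begin{equation}\label{def I}
I(a,\varphi)=\int_{\CJ}\varphi(a,A)\,\psi\Big(\frac{S(A)}{a}\Big)\,dA\quad(a\in F^\times),\qquad I^\pm(\varphi)=\varphi(0,\pm E).
\end{equation}
For Models 5 and 6 they depend on a second Schwartz function $\varphi'$ and are recalled in \S\ref{sec FJ}. We write $\Phi$ for the test datum, which is $\varphi$ or the pair $(\varphi,\varphi')$.

The other side of the comparison is the Kuznetsov formula. Let $n(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $w_a=\left(\begin{smallmatrix}0&-a^{-1}\\a&0\end{smallmatrix}\right)$. The orbital integrals of $f'\in\CS(\SL_2(F))$ are
$$J(a,f')=\int_{F^2}f'(n(s)w_an(t))\psi(s+t)\,ds\,dt,\qquad J^\pm(f')=\int_Ff'(\pm n(s))\psi(s)\,ds.$$

\begin{defn}\label{defn match}
We say that $\Phi$ and $f'$ \emph{match} if $I^\pm(\Phi)=J^\pm(f')$ and
$$I(a,\Phi)=\kappa\,|a|^{(n+1)/2}J(a,f'),\qquad\forall a\in F^\times.$$
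\end{defn}

\begin{thm}[\cite{MWZ}]\label{main}
The following hold for every model in Table \ref{table}.
\begin{enumerate}
\item (Fundamental lemma) Suppose that $\psi$ is unramified and, for Models 5 and 6, that the residue characteristic is odd. Then the basic functions match.
\item (Smooth transfer) Every $\Phi$ matches some $f'$, and every $f'$ matches some $\Phi$.
\end{enumerate}
\end{thm}

This is the $p$-adic case of Conjectures 4.2 and 5.3 of \cite{MWZ}. One sign and the value of $\kappa$ for Model 6 differ from the printed formulas, as explained in Remark \ref{rmk conventions}. Our subject is this local theorem, and we do not revisit the global unfolding that produces the orbital integrals.

\subsection{Earlier work and the idea of the proof}
For Models 1, 3 and 4 the fundamental lemma is due to Mao and Rallis \cite[Theorem 2]{MR}, who evaluated the orbital integral of the basic function as a Kloosterman integral. The proof in \cite{MWZ} adapts their computation in root coordinates four times: for the fundamental lemma of Model 2, for that of Models 5--6, for the germs at $a=0$ of Models 1--4, and for the germs of Models 5--6. The germ computations require a localization argument, and the last one ends with a further integration in twelve variables. Smooth transfer is then deduced from the germ expansion on $\SL_2$. We know of no other proof of Theorem \ref{main}.

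We replace all of these steps by one identity, Proposition \ref{prop exchange}. To see the idea, take $\CJ=\Mat_3$. Adding multiples of the lower rows of $A$ to the first row preserves the determinant and adds $\mu\cdot v$ to the trace, where $v=(A_{21},A_{31})$. Averaging $\varphi$ over these row operations with a weight $\eta(\mu)$ therefore inserts the cutoff $\hat\eta(v/a)$ into \eqref{def I}. After the substitution $v\mapsto av$, the integral is $|a|^2$ times an orbital integral for the smaller algebra $F\oplus\Mat_2$. This step loses no test functions on either side, and it preserves basic functions. Repeating it leads to the algebra $F^3$, where a Fourier transform in one variable turns \eqref{def I} into the Kuznetsov integral. In Models 5 and 6 the cutoff is already present in the orbital integral, so these models reduce at once to Models 3 and 2.

The ingredients have precedents. Li and Hu \cite{LH} expressed Gauss sums on $\SL_r$ over a finite field as Kloosterman sums by averaging over a Borel subgroup; see \cite{HHML} for these sums over residue rings. Proposition \ref{prop exchange} is in the spirit of the root exchange of Ginzburg, Rallis and Soudry \cite{GRS}. The use of Fourier transforms on matrix space to study Kloosterman integrals is taken from Jacquet \cite{J}. Explicit transfers for other comparisons appear in \cite{GW} and \cite{W}. The expression we use for the norm of $\Herm_3(\BO)$ goes back to Cartan \cite{C}. None of these works is needed in the proofs below.

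\subsection{Organization of the paper}
Section 2 contains the algebraic identities. Section 3 compares $\SL_2$ with the algebra $F^3$. We prove Theorem \ref{main} for Models 1--4 in Section 4 and for Models 5--6 in Section 5. Section 6 is not used in that proof. There we recover the explicit formulas of \cite{MWZ} and treat archimedean fields.

\section{The Jordan algebras in Table \ref{table}}

\subsection{Coordinates}\label{sec coord}
We write $\CJ_n$ for the algebra of dimension $n$, and we add two auxiliary algebras $\CJ_3$ and $\CJ_5$. Only $E$, $\tr$, $N$ and the integral structure will matter. All identifications below are defined over $\BZ$, so they preserve measures and basic functions.

On $\Mat_r$ we have the usual identity, trace and determinant. On $\Asym_{2r}$ the trace is $\sum_{i\leq r}A_{i,2r+1-i}$, the norm is the Pfaffian, and $E$ is the antidiagonal matrix with $E_{i,2r+1-i}=1$ for $i\leq r$. This describes $\CJ_9=\Mat_3$ and $\CJ_{15}=\Asym_6$.

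For $d=0,1,2$, the algebra $\CJ_{2d+3}$ consists of the $(x,y,z,u,v)\in F^3\times F^d\times F^d$, with
\begin{equation}\label{small}
\tr=x+y+z,\qquad N=z(xy-u\cdot v),\qquad E=(1,1,1,0,0).
\end{equation}
Thus $\CJ_5=F\oplus\Mat_2$, with elements $(z,B)$, $B=\left(\begin{smallmatrix}x&u\\v&y\end{smallmatrix}\right)$. Likewise $\CJ_7=F\oplus\Asym_4$, with elements $(z,B)$ and
\begin{equation}\label{coord 7}
x=B_{14},\quad y=B_{23},\quad u=(B_{13},-B_{12}),\quad v=(B_{24},B_{34}).
\end{equation}

We use $\CJ_{27}$ in Cartan's form. Its elements are triples $(X,w,v)$, where $X\in\Asym_6$, $w$ is a row vector and $v$ is a column vector. The identity is $(E,0,0)$, and
\begin{equation}\label{cartan}
\tr(X,w,v)=\tr(X),\qquad N(X,w,v)=\Pf(X)+wXv.
\end{equation}

\begin{rmk}
We recall how \eqref{cartan} is obtained from octonions. A Hermitian matrix with diagonal entries $x_i$, and with entries $c_1,c_2,c_3$ in the positions $23,31,12$, has norm $x_1x_2x_3-\sum x_ic_i\bar c_i+\tr((c_1c_2)c_3)$. Put $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\bar p=\epsilon\,{}^tp\,\epsilon^{-1}$ for $p\in\Mat_2$. As in \cite[\S2.1]{K}, we have $\BO=\Mat_2\oplus\Mat_2\ell$ over $\BZ$, with norm $\det p+\det q$ and product
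$$(p+q\ell)(r+s\ell)=(pr-\bar sq)+(sp+q\bar r)\ell.$$
Write $c_i=p_i+q_i\ell$, and let $H\in\Herm_3(\Mat_2)$ be formed from the $x_i$ and $p_i$. The norm expands as $N(H)-\sum_{i,j}q_iH_{ij}\bar q_j$. The standard isomorphism $\Herm_3(\Mat_2)\simeq\Asym_6$ is $H\mapsto X=(H_{ij}\epsilon)$, and $N(H)=\Pf(X)$. If ${}^tv$ and $w$ are the rows of $q=(q_1\;q_2\;q_3)$, the sum equals $qX\,{}^tq\,\epsilon^{-1}$, which is the scalar $-wXv$. Relabelling the indices by the even permutation $1,6,2,5,3,4$ gives \eqref{cartan}.
\end{rmk}

\subsection{Reductions}

\begin{defn}\label{defn red}
We say that $\CJ$ \emph{reduces to} $\CJ'$, and write $\CJ\to\CJ'$, if $\CJ$ has integral coordinates $A=(X,u,v)\in\CJ'\times F^d\times F^d$ in which its identity is $(E,0,0)$ and the following conditions hold.
\begin{enumerate}
\item[(R1)] $S(X,u,v)=S(X)+u\cdot M(X)v$, where $M(X)$ is a $d\times d$ matrix of integral linear forms in $X$, and $M(E)=1$.
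\item[(R2)] There are linear maps $g_\mu$ of $\CJ$ of determinant $1$, whose entries are integral polynomials in $\mu\in F^d$, such that $g_0=1$ and
$$S(g_\mu A)=S(A)+\mu\cdot v,\qquad g_\mu(E,u,0)=(E,u+\mu,0).$$
\end{enumerate}
\end{defn}

\begin{prop}\label{prop red}
We have $\CJ_9\to\CJ_5\to\CJ_3$ and $\CJ_{27}\to\CJ_{15}\to\CJ_7\to\CJ_3$.
\end{prop}

\begin{proof}
In each case $g_\mu$ will be unipotent, preserve $N$, and add $\mu\cdot v$ to the trace.

For $\CJ_5\to\CJ_3$ and $\CJ_7\to\CJ_3$, use \eqref{small} with $X=(x,y,z)$. Then $M(X)=z$, and we take $g_\mu(x,y,z,u,v)=(x+\mu\cdot v,y,z,u+y\mu,v)$.

For $\CJ_9\to\CJ_5$, write $A=\left(\begin{smallmatrix}z&{}^tu\\v&B\end{smallmatrix}\right)$ and $X=(z,B)$. Then $M(X)$ is the adjugate of $B$. Let $g_\mu$ add $\mu_i$ times row $i+1$ to the first row, for each $i$. It sends $z$ to $z+\mu\cdot v$ and $u$ to $u+{}^tB\mu$.

For $\CJ_{15}\to\CJ_7$, let $X=(z,B)$ with $z=A_{16}$ and $B=(A_{ij})_{2\leq i,j\leq5}$, and put
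\begin{equation}\label{coord 15}
u=(A_{15},A_{14},-A_{13},-A_{12}),\qquad v=(A_{26},A_{36},A_{46},A_{56}).
\end{equation}
The difference $\Pf(A)-z\,\Pf(B)$ is trilinear in $(u,B,v)$. At $B=E$ it equals
$$A_{12}A_{56}+A_{13}A_{46}-A_{14}A_{36}-A_{15}A_{26}=-u\cdot v,$$
which gives (R1). Let $g_\mu$ add $\mu_i$ times row $i+1$ to the first row, and do the same with the columns. It fixes $B$ and $v$ and sends $z$ to $z+\mu\cdot v$. When $B=E$ it sends $u$ to $u+\mu$.

For $\CJ_{27}\to\CJ_{15}$, let $W=F^6$ with basis $e_1,\dots,e_6$, and identify $e_1\wedge\dots\wedge e_6$ with $1$. Regard $X$ as $\sum_{i<j}X_{ij}e_i\wedge e_j$, $w$ as an element of $\wedge^5W=W^*$, and $v$ as a linear form on $W$, with contraction operator $\partial_v$. Then $\partial_vX=-Xv$, and \eqref{cartan} reads
$$\tr=\tfrac12X\wedge E^2,\qquad N=\tfrac16X^3-w\wedge\partial_vX.$$
The denominators are harmless, since identities between integral polynomials can be checked over $\mathbb Q$. Define $u$ by requiring $u\cdot v=w\wedge\partial_vE$ for all $v$. Then $u$ differs from $w$ by a permutation and signs, and (R1) holds.

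For $\omega\in\wedge^3W$, applying $\partial_v$ to $\omega\wedge X^2\in\wedge^7W=0$ gives
\begin{equation}\label{wedge}
\tfrac12\,\partial_v\omega\wedge X^2=\omega\wedge X\wedge\partial_vX.
\end{equation}
Given $1\leq i\leq 6$, choose $j\leq3$ different from $i$ and $7-i$, and put
$$\omega=\mu_i\,e_i\wedge e_j\wedge e_{7-j},\qquad g^{(i)}(X,w,v)=(X+\partial_v\omega,\;w+\omega\wedge X,\;v).$$
Since $\partial_v\omega\wedge\partial_v\omega=0$ and $\partial_v\partial_v\omega=0$, equation \eqref{wedge} says that $g^{(i)}$ preserves $N$. It adds $\tr(\partial_v\omega)=\mu_iv_i$ to the trace. At $X=E$, equation \eqref{wedge} becomes $\omega\wedge E\wedge\partial_vE=\mu_iv_i$. Hence $g^{(i)}$ acts on $(E,u,0)$ by adding $\mu_i$ to $u_i$. Each $g^{(i)}$ fixes $v$, so $g_\mu=g^{(1)}\cdots g^{(6)}$ satisfies (R2).
\end{proof}

\section{The orbital integrals on $\SL_2$}
Formula \eqref{def I} and Definition \ref{defn match}, with $\kappa=1$, make sense for every algebra $\CJ_n$ of \S\ref{sec coord}. We may therefore speak of Theorem \ref{main} for $\CJ_n$. The smallest case is the following.

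\begin{prop}\label{prop base}
Theorem \ref{main} holds for $\CJ_3$. A function $\varphi\in\CS(F\times\CJ_3)$ matches the restriction to $\SL_2(F)$ of
\begin{equation}\label{base transfer}
f'\begin{pmatrix}x&b\\a&y\end{pmatrix}=\int_F\varphi(a,x,y,z)\psi(-bz)\,dz.
\end{equation}
\end{prop}

\begin{proof}
The diagonal entries of $n(s)w_an(t)$ are $x=as$ and $y=at$. In these variables, for any $f'$,
\begin{equation}\label{J entries}
|a|^2J(a,f')=\int_{F^2}f'\begin{pmatrix}x&(xy-1)/a\\a&y\end{pmatrix}\psi\Big(\frac{x+y}{a}\Big)\,dx\,dy.
\end{equation}
Insert \eqref{base transfer}. Since $x+y-z(xy-1)=S(x,y,z)$, we obtain $I(a,\varphi)$. By Fourier inversion,
$$J^\pm(f')=\int_F\Big(\int_F\varphi(0,\pm1,\pm1,z)\psi(s(1\mp z))\,dz\Big)ds=\varphi(0,\pm E).$$
So $\varphi$ and $f'$ match. The map $\varphi\mapsto f'$ is a partial Fourier transform followed by restriction to the closed subset $\SL_2(F)$ of $\Mat_2(F)$. Both operations are surjective on Schwartz spaces, and both preserve basic functions when $\psi$ is unramified.
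\end{proof}

\section{The comparison for Models 1--4}

\subsection{The exchange identity}
Suppose that $\CJ\to\CJ'$, and keep the notation of Definition \ref{defn red}. For $\varphi\in\CS(F\times\CJ)$ and $\eta\in\CS(F^d)$, define
\begin{align}
\varphi^\eta(a,A)&=\int_{F^d}\varphi(a,g_\mu^{-1}A)\,\eta(\mu)\,d\mu,\label{up}\\
\varphi_\eta(a,X)&=\int_{F^d}\int_{F^d}\varphi(a,X,u,av)\,\hat\eta(v)\,\psi(u\cdot M(X)v)\,du\,dv.\label{down}
\end{align}
Here $a=0$ is allowed. Each integrand is locally constant and compactly supported in all of its variables together. Hence $\varphi^\eta\in\CS(F\times\CJ)$ and $\varphi_\eta\in\CS(F\times\CJ')$.

\begin{prop}\label{prop exchange}
\begin{enumerate}
\item For all $a\in F^\times$, we have
\begin{align}
I(a,\varphi^\eta)&=\int_\CJ\varphi(a,A)\,\hat\eta\Big(\frac va\Big)\,\psi\Big(\frac{S(A)}a\Big)\,dA=|a|^d\,I(a,\varphi_\eta),\label{regular}\\
I^\pm(\varphi^\eta)&=\int_{F^d}\varphi(0,\pm E,u,0)\,\eta(\mp u)\,du=I^\pm(\varphi_\eta).\label{singular}
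\end{align}
\item If $\psi$ is unramified and $\varphi,\eta$ are basic, then $\varphi^\eta$ and $\varphi_\eta$ are basic.
\item Every element of $\CS(F\times\CJ)$ has the form $\varphi^\eta$, and every element of $\CS(F\times\CJ')$ has the form $\varphi_\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For the first equality in \eqref{regular}, substitute $A\mapsto g_\mu A$, apply (R2), and integrate over $\mu$. For the second, substitute $v\mapsto av$ and apply (R1). The first equality in \eqref{singular} holds because $g_\mu^{-1}(\pm E,0,0)=(\pm E,\mp\mu,0)$. The second is Fourier inversion in the variable $v$ of \eqref{down}, since $M(\pm E)=\pm1$.

(2) For $\mu\in\CO_F^d$ the map $g_\mu$ preserves $\CJ(\CO_F)$, so $\varphi^\eta=\varphi$. The integrand of \eqref{down} is the basic function of $(a,X,u,v)$, because $\hat\eta$ is basic and $M$ is integral.

(3) A given $\varphi$ is invariant under $g_\mu$ for all $\mu$ near $0$. So $\varphi^\eta=\varphi$ when $\eta$ has integral $1$ and is supported close enough to $0$.

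Now let $\phi\in\CS(F\times\CJ')$. Choose $\beta\in\CS(F^{2d})$ with $\int\beta(u,0)\,du=1$, and put $\varphi=\phi\otimes\beta$. By compactness, for all $v$ near $0$ we have
$$\phi(a,X)\,\beta(u,av)\,\psi(u\cdot M(X)v)=\phi(a,X)\,\beta(u,0)$$
identically in $(a,X,u)$. So $\varphi_\eta=\phi$ when $\hat\eta$ has integral $1$ and is supported close enough to $0$.
\end{proof}

\subsection{The proof of Theorem \ref{main} for Models 1--4}\label{sec proof 1-4}
Since $\dim\CJ=\dim\CJ'+2d$, part (1) of Proposition \ref{prop exchange} shows that $\varphi^\eta$ matches $f'$ if and only if $\varphi_\eta$ does. By part (2), the fundamental lemma for $\CJ'$ implies the one for $\CJ$. By part (3), the same is true of both directions of smooth transfer. Propositions \ref{prop red} and \ref{prop base} now give the theorem for $\CJ_9$, $\CJ_7$, $\CJ_{15}$ and $\CJ_{27}$. \qed

\begin{rmk}
The proof produces a formula for the transfer. In Model 2, for example, $\varphi$ matches
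$$f'\begin{pmatrix}x&b\\a&y\end{pmatrix}=\int_F\int_{F^2}\int_\Lambda\varphi(a,x,y,z,u,av)\,\psi\big(z(u\cdot v-b)\big)\,dv\,du\,dz$$
for every sufficiently large lattice $\Lambda\subset F^2$.
\end{rmk}

\section{The comparison for Models 5 and 6}

\subsection{The orbital integrals}\label{sec FJ}
For Model 5 we use the reduction $\CJ_{15}\to\CJ_7$, with $d=4$ and the coordinates \eqref{coord 15}, and we put $Q(v)=v_1v_4+v_2v_3$. For Model 6 we use $\CJ_7\to\CJ_3$, with $d=2$ and the coordinates \eqref{coord 7}, and we put $Q(v)=v_1v_2$. In both cases $\kappa=|2|^{d/2}$. For $\varphi\in\CS(F\times\CJ)$ and $\varphi'\in\CS(F^d)$, the orbital integrals of \cite[Proposition 5.2]{MWZ} are
\begin{align}
I(a,\varphi,\varphi')&=\int_\CJ\int_{F^d}\varphi(a,A)\,\varphi'(Y)\,\psi\Big(\frac{S(A)-Y\cdot v}{a}-\frac{Q(v)}{2a^2}\Big)\,dY\,dA,\label{FJ regular}\\
I^\pm(\varphi,\varphi')&=\int_{F^d}\int_{F^d}\varphi(0,\pm E,u,0)\,\varphi'(Y)\,\psi\big(2Q(Y\mp u)\big)\,dY\,du.\label{FJ singular}
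\end{align}

\begin{rmk}\label{rmk conventions}
In the notation of \cite{MWZ} for Model 5, we have $v=(A_2,A_3,A_4,A_5)$ and $u=(A_{15},A_{14},A_{13},A_{12})$. The signs of the root vectors are left implicit there, and we have fixed them so that $M(E)=1$. With this choice $I(a,\varphi,\varphi')$ and $I^+$ are exactly the printed integrals. There are two differences, both in cases which \cite{MWZ} treats by analogy.

First, the phase $2Q(Y-u)$ is printed there for $I^-$ as well. But replacing $\varphi(a,A)$ by $\varphi(-a,-A)$ changes $a$ to $-a$ in \eqref{FJ regular}, and so interchanges the two germs in Corollary \ref{cor explicit}(3). It must therefore interchange $I^+$ and $I^-$, which forces the sign in \eqref{FJ singular}.

Second, the constant $|4|$ is computed there for Model 5 and stated for both models. Each hyperbolic plane of $Q$ contributes a factor $|2|$, so the constant for Model 6 is $|2|$ in our coordinates. This matters only in residue characteristic $2$.
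\end{rmk}

\subsection{The proof of Theorem \ref{main} for Models 5 and 6}\label{sec proof 5-6}
Define $\eta\in\CS(F^d)$ by
\begin{equation}\label{eta}
\hat\eta(v)=\widehat{\varphi'}(-v)\,\psi(-Q(v)/2).
\end{equation}
The map $\varphi'\mapsto\eta$ is a bijection of $\CS(F^d)$. It fixes the basic function when $\psi$ is unramified and $2$ is a unit.

To compute $\eta$ we use the split case of Weil's formula \cite{We}:
$$\int_{F^d}\hat\phi(v)\,\psi(-Q(v)/2)\,dv=\kappa\int_{F^d}\phi(Y)\,\psi(2Q(Y))\,dY,\qquad\phi\in\CS(F^d).$$
Indeed, for $d=2$, Fourier inversion in $v_1$ turns the left side into $\iint\phi(v_2/2,Y_2)\psi(v_2Y_2)\,dY_2\,dv_2$, and we put $v_2=2Y_1$. For $d=4$ we do this in each of the two hyperbolic planes. Taking $\phi(Y)=\varphi'(Y-\mu)$ gives
\begin{equation}\label{eta 2}
\eta(\mu)=\int_{F^d}\widehat{\varphi'}(v)\,\psi(\mu\cdot v-Q(v)/2)\,dv=\kappa\int_{F^d}\varphi'(Y)\,\psi(2Q(Y+\mu))\,dY.
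\end{equation}

By \eqref{eta}, the integral \eqref{FJ regular} is the middle term of \eqref{regular}. By \eqref{eta 2}, $\kappa$ times the integral \eqref{FJ singular} is the middle term of \eqref{singular}. That is,
$$I(a,\varphi,\varphi')=I(a,\varphi^\eta),\qquad \kappa\,I^\pm(\varphi,\varphi')=I^\pm(\varphi^\eta).$$
Hence $(\varphi,\varphi')$ matches $f'$ in Model 5 (resp.\ Model 6) if and only if $\varphi^\eta$ matches $\kappa f'$ in Model 3 (resp.\ Model 2). By Proposition \ref{prop exchange}(3), $\varphi^\eta$ runs over all of $\CS(F\times\CJ)$ as the pair $(\varphi,\varphi')$ varies. So smooth transfer follows from \S\ref{sec proof 1-4}. Under the hypotheses of the fundamental lemma, $\kappa=1$, and $\varphi^\eta$ is basic by Proposition \ref{prop exchange}(2). So the fundamental lemma follows as well, and Theorem \ref{main} is proved. \qed

\section{Two complements}

\subsection{The explicit form of the orbital integrals}
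Theorems 4.3 and 5.4 of \cite{MWZ} express the comparison as a description of the functions $I(\cdot,\Phi)$. To recover this form we need only the classical facts about $J(\cdot,f')$, whose proofs we include.

\begin{cor}\label{cor explicit}
The following hold for every model in Table \ref{table}.
\begin{enumerate}
\item Every function in $C_c^\infty(F^\times)$ equals $I(\cdot,\Phi)$ for some $\Phi$.
\item Under the hypotheses of Theorem \ref{main}(1), let $\Phi$ be basic. Then $I^\pm(\Phi)=1$, and $I(a,\Phi)$ equals $0$ if $|a|>1$, equals $1$ if $|a|=1$, and equals
$$|a|^{(n-1)/2}\int_{\CO_F^\times}\psi\Big(\frac{x+x^{-1}}a\Big)dx\qquad\text{if }|a|<1.$$
\item For any $\Phi$, the function $I(\cdot,\Phi)$ is locally constant on $F^\times$ and vanishes for large $|a|$. If $|\varpi^m|<|2|$, then for all sufficiently small $a$,
$$|a|^{(1-n)/2}I(a,\Phi)=\kappa\sum_\pm I^\pm(\Phi)\int_{\pm1+\varpi^m\CO_F}\psi\Big(\frac{x+x^{-1}}a\Big)dx.$$
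\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}, it suffices to prove the corresponding statements for $J$. Given $h\in C_c^\infty(F^\times)$, choose $\beta\in\CS(F)$ with $\hat\beta(1)=1$. Put $f'(n(s)w_an(t))=h(a)\beta(s)\beta(t)$, and extend by zero off the open Bruhat cell. Then $J(\cdot,f')=h$, which proves (1).

The first assertion of (3) and the cases $|a|\geq1$ of (2) are read off from \eqref{J entries}. The values $J^\pm=1$ in (2) are immediate from the definition. Substituting $y=(1+ab)/x$ in \eqref{J entries} gives
$$|a|J(a,f')=\int_{F^\times}h_a(x)\psi\Big(\frac{x+x^{-1}}a\Big)dx,\qquad h_a(x)=\frac1{|x|}\int_Ff'\begin{pmatrix}x&b\\a&\frac{1+ab}x\end{pmatrix}\psi\Big(\frac bx\Big)db.$$
In the situation of (2) with $|a|<1$, the function $h_a$ is the characteristic function of $\CO_F^\times$. This proves (2).

For general $f'$ and small $a$, the element $1+ab$ is a unit on the support of the integrand, so $x$ stays in a fixed compact subset of $F^\times$. Hence $h_a=h_0\in C_c^\infty(F^\times)$ for small $a$, and $h_0(\pm1)=J^\pm(f')$. The function $h=h_0-\sum_\pm J^\pm(f')\mathbf 1_{\pm1+\varpi^m\CO_F}$ has compact support in $F^\times-\{\pm1\}$, where $t=x+x^{-1}$ has non-zero derivative. By the inverse function theorem, $h(x)\,dx$ pushes forward to $r(t)\,dt$ with $r\in\CS(F)$. The contribution of $h$ is $\hat r(1/a)$, which vanishes for small $a$. This proves (3).
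\end{proof}

\subsection{The archimedean case}\label{sec arch}
Let $F=\mathbb R$ or $\mathbb C$, with its normalized absolute value. The space $\CS(\SL_2(F))$ consists of the restrictions of Schwartz functions on $\Mat_2(F)$. For Models 5 and 6 we now allow any Schwartz function on $F\times\CJ\times F^d$ in place of $\varphi\otimes\varphi'$. We do not claim that a pure tensor can always be chosen.

\begin{prop}
With these test functions, Theorem \ref{main}(2) holds over $F$.
\end{prop}

\begin{proof}
The proof of transfer in Proposition \ref{prop base} is unchanged. In \eqref{up} and \eqref{down}, replace $\varphi\otimes\eta$ by an arbitrary $\Psi\in\CS(F\times\CJ\times F^d)$, and let $\hat\Psi$ be its Fourier transform in the last variable. Consider the functions
$$\Psi(a,g_\mu^{-1}A,\mu)\qquad\text{and}\qquad\hat\Psi\big(a,(X,u,v'+av),v\big)\,\psi(u\cdot M(X)v).$$
Each is obtained from $\Psi$ by an automorphism of the Schwartz space, since both changes of variables are polynomial with polynomial inverse. We obtain \eqref{up} by integrating the first function over $\mu$. We obtain \eqref{down} by setting $v'=0$ in the second and integrating over $u$ and $v$. These operations are surjective on Schwartz spaces, so Proposition \ref{prop exchange}(3) holds. The proof of Proposition \ref{prop exchange}(1) applies to $\Psi$ as it stands. We conclude as in \S\ref{sec proof 1-4} and \S\ref{sec proof 5-6}, applying the automorphism \eqref{eta} in the last variable.
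\end{proof}

\end{document}
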